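\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Noetherian matrix varieties\\ and nested factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma showed that the $k$-factor model is Noetherian up to symmetry,
while the space of all matrices is not. We locate the boundary between
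these two behaviours. Consider a Zariski-closed family of square
matrices that is stable under taking principal submatrices, permuting
and rescaling the indices, and changing the diagonal. We prove that it
is topologically Noetherian if and only if it has bounded
{\em rank-width} and contains no long low-rank perturbations of paths,
and also if and only if it lies in one of a countable list of
{\em nested factor models}. Every such family is characterised by its
principal submatrices of a fixed size, and the irreducible ones are
exactly the irreducible subfamilies of $k$-factor models. The results
hold in all characteristics. They are the algebraic counterpart of the
recent solution of Pouzet's conjecture for graphs.
\end{abstract}

\maketitle

\section{Results}

\subsection*{Noetherian matrix varieties}
A Gaussian statistical model usually comes as a sequence of sets of
covariance matrices, one for each number $n$ of observed variables. The
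standard example is the $k$-factor model, whose members are sums of a
diagonal matrix and a matrix of rank at most $k$. Drton, Sturmfels, and
Sullivant asked whether finitely many types of equations describe this
model for all $n$ \cite{DSS}. Draisma proved that set-theoretically they
do, by showing that matrices of bounded off-diagonal rank form a space
that is Noetherian up to permutations of the indices \cite{Draisma}. He
also showed that the space of all matrices does not have this property.
So which varieties of matrices do? Draisma, Eggermont, Farooq, and Meier
raise the problem of finding such varieties, and prove Noetherianity for
all models with a polynomial parameterisation by boundedly many
parameters per index \cite{DEFM}. For matrices, these models again have
bounded off-diagonal rank. We give a complete answer for the varieties
that have the symmetries of the factor model.

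Let $K$ be an algebraically closed field. Write $[n]=\{1,\ldots,n\}$,
and let $\OM_n$ be the affine space of off-diagonal matrices
$y=(y_{vw})_{v\neq w}$ with $v,w\in[n]$. We allow other index sets $V$
as well, and call their elements {\em vertices}. For disjoint
$A,B\subseteq V$ we write $y[A,B]$ for the submatrix with rows $A$ and
columns $B$, and $y[A]$ for the principal submatrix on $A$.

A {\em hereditary variety} $X$ is a sequence of closed subsets
$X_n\subseteq\OM_n$ such that restriction along any injection
$[m]\to[n]$ maps $X_n$ into $X_m$. The same definition applies to closed
subsets of $\OM_n\times\AA^{c\times n}$, where each vertex carries $c$
further coordinates. An example is
\[ X^{[c]}:=(X_n\times\AA^{c\times n})_n. \]
In particular, $X^{[1]}$ consists of the ordinary square matrices with
off-diagonal part in $X$ and arbitrary diagonal. A hereditary variety is
{\em Noetherian} if every descending chain of hereditary subvarieties
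stabilises. We call $X$ {\em scale-invariant} if each $X_n$ is stable
under the maps $y_{vw}\mapsto t_vt_wy_{vw}$ with $t\in(K^*)^n$. For
covariance matrices this is a change of units, and a free diagonal allows
for independent noise. The varieties $X_n$ may be reducible, and may or
may not consist of symmetric matrices.

The answer involves a measure of complexity, an obstruction, and a list
of models. For disjoint $A,B\subseteq V$ put
\[ \rho(A,B):=\rk y[A,B]+\rk y[B,A],\qquad
   \rho(A):=\rho(A,V\setminus A). \]
All our {\em trees} are finite and rooted, and each internal node has a
left and a right child. We write $V_u$ for the set of leaves at or below
a node $u$. The {\em rank-width} of $y$ is the minimum of
$\max_u\rho(V_u)$ over all trees with leaf set $V$. It was introduced
for graphs by Oum and Seymour \cite{OS}; this version is the
bi-rank-width of \cite{KR}.

\begin{de}
A matrix $y\in\OM_n$ is an {\em $r$-path of length $n$} if there are
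$n\times n$-matrices $p,p'$ of rank at most $r$ such that the equality
$(y_{st},y_{ts})=(p_{st},p'_{st})$ holds whenever $t\geq s+2$ and fails
whenever $t=s+1$.
\end{de}

\begin{de}\label{de:Nested}
Fix non-negative integers $d=(d_1,\ldots,d_h)$. Take a tree with leaf
set $V$ and give each internal node $u$ a {\em level}
$\lambda(u)\in[h]$. Put $E_u:=K^{d_{\lambda(u)}}$ for internal nodes and
$E_v:=K^2=\langle e_1,e_2\rangle$ for leaves. For each internal node
$u$, with children $u_1,u_2$, choose linear maps $E_{u_1}\to E_u$ and
$E_{u_2}\to E_u$ and a bilinear form $B_u$ on $E_{u_1}\times E_{u_2}$.
For $u'$ at or above $u$ let $M_{u,u'}:E_u\to E_{u'}$ be the composite
map. For $v\in V_{u_1}$ and $w\in V_{u_2}$ set
\[ y_{vw}:=B_u(M_{v,u_1}e_1,M_{w,u_2}e_2),\qquad
   y_{wv}:=B_u(M_{v,u_1}e_2,M_{w,u_2}e_1). \]
An internal node $u$ is {\em tied} to a node $u'$ at or above it if
$\lambda(u)=\lambda(u')$ and no node between them has a smaller level.
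The parameters are {\em admissible} if $M_{u,u'}$ is the identity
whenever $u$ is tied to $u'$. The {\em nested factor model} of type $d$
is the set of matrices obtained from all trees, all levels, and all
admissible parameters.
\end{de}

Matrices of rank at most $k$ lie in the model of type $(2k)$, with a
single level. In general one may think of $E_u$ as the factors through
which the variables in $V_u$ interact with the others.

\begin{thm}[Classification of Noetherian matrix varieties]
\label{thm:Main}
For a scale-invariant hereditary variety $X$ the following are
equivalent.
\begin{enumerate}
\item The variety $X^{[1]}$ of matrices with free diagonal is Noetherian.
\item The variety $X^{[c]}$ is Noetherian for every $c$.
\item The matrices in $X$ have bounded rank-width, and for every $r$ the
$r$-paths in $X$ have bounded length.
\item $X$ is contained in a nested factor model.
\end{enumerate}
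\end{thm}

For varieties of $\NN\times\NN$-matrices, condition (1) is equivalent to
$\Sym(\NN)$-Noetherianity as defined in \cite{Draisma}; see Section
\ref{sec:Remarks}.

\subsection*{Finiteness, and a converse for the $k$-factor model}
All varieties in the classification have the finiteness property that
motivated the subject.

\begin{thm}[Set-theoretic finiteness]\label{thm:Finite}
Let $X$ be a hereditary variety satisfying {\rm(2)}, {\rm(3)}, or
{\rm(4)}, and let $Z$ be a hereditary subvariety of $X^{[c]}$. Then
there is an $N$ such that for $n\geq N$ a point of
$\OM_n\times\AA^{c\times n}$ lies in $Z_n$ as soon as all its
restrictions to $N$ vertices lie in $Z_N$.
\end{thm}

\begin{ex}\label{ex:Multilevel}
Fix $h$ and $k$. Let $\cP_1,\ldots,\cP_h$ be partitions of $[n]$, the
first trivial and each refining the previous one. Consider sums
$y^1+\cdots+y^h$ where $y^l$ is block diagonal along $\cP_l$ with blocks
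of rank at most $k$. These are the multilevel factor models of
\cite{PHB}. Let $X_n$ be the closure of the set of their off-diagonal
parts, with the partitions unknown. For $h\geq2$ and $k\geq1$ the
off-diagonal rank is unbounded, so \cite{Draisma,DEFM} do not apply. We
check in Section \ref{sec:Proofs} that $X$ satisfies (3). Hence it is
Noetherian and finitely characterised.
\end{ex}

The varieties in this example are reducible, and this cannot be avoided.
Write $\OM_n^{\leq k}$ for the closure of the set of off-diagonal parts
of matrices of rank at most $k$.

\begin{thm}[Converse for the $k$-factor model]\label{thm:Converse}
Let $X$ be a scale-invariant hereditary variety with all $X_n$
irreducible. Then $X^{[1]}$ is Noetherian if and only if there is a $k$
with $X_n\subseteq\OM_n^{\leq k}$ for all $n$.
\end{thm}

\subsection*{Graph classes}
Scale-invariance is used in only one step. Call a square submatrix
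$y[A,B]$, with $A$ and $B$ disjoint, a {\em totally non-singular block}
if all its minors, of all sizes, are non-zero.

\begin{thm}[Classification without rescaling]\label{thm:General}
The implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ hold
for every hereditary variety $X$. If the totally non-singular blocks of
matrices in $X$ have bounded size, then the four conditions are
equivalent, and they are also equivalent to:
\begin{enumerate}
\item[(0)] For every finite $C\subseteq K$ the hereditary variety
$(X_n\times C^n)_n$ is Noetherian.
\end{enumerate}
\end{thm}

The hypothesis on blocks holds when the entries come from a finite set,
for instance when $X$ is a hereditary class of graphs. Then (0) says
that the class is well-quasi-ordered by induced subgraphs for every
finite set of vertex labels. Duron, M\"ahlmann, and Toru\'nczyk recently
proved that such classes have bounded rank-width, even if only two
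labels are used \cite{DMT}. This had been conjectured in \cite{DRT}.
Together with work of Dumas and Lopez \cite{DL}, it settled for graphs a
conjecture of Pouzet \cite{Pouzet}.

These theorems do not apply to varieties of positive dimension. Already
the zero patterns of matrices of rank $3$ include all point-line
incidence graphs of the plane, so a Noetherian variety is usually far
from well-quasi-ordered. Our proof has the outline of the graph case.
Well-linked sets with small witnesses and zigzag paths occur in
\cite{DMT}, and gap embeddings of trees in \cite{DRT,DL}. But the main
tools there, monadic dependence and finite monoids, need a finite
alphabet. We replace them by valuations, a unique continuation property,
and linked decompositions, and we use no result from these papers.

\subsection*{Preview}
Section \ref{sec:Colours} draws the basic consequences of (0) and
introduces homogeneous matrices. Section \ref{sec:Blocks} bounds the
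totally non-singular blocks in the scale-invariant case. Section
\ref{sec:Cuts}, the core of the paper, bounds the rank-width. Section
\ref{sec:Nested} treats nested factor models, and Section
\ref{sec:Proofs} assembles the proofs.

\section{Noetherianity with colours}\label{sec:Colours}

In Sections \ref{sec:Colours}--\ref{sec:Cuts} we fix a hereditary
variety $X$ satisfying (0), and we call the elements of $C$
{\em colours}. A matrix over a field $L\supseteq K$, on a possibly
infinite vertex set, {\em lies in $X$} if its finite principal
submatrices satisfy the equations of $X$.

A property of finite $C$-coloured matrices is {\em open} if it does not
depend on the names of the vertices and if, on each coloured vertex set,
its failure is defined by polynomial equations over $K$.

\begin{lm}\label{lm:Witness}
For every open property there is an $N$ such that each finite coloured
matrix in $X$ with the property, over any $L$, has a principal submatrix
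of size at most $N$ with the property.
\end{lm}

\begin{proof}
The coloured matrices in $X$ having no such submatrix of size at most
$s$ form a hereditary variety $Z^s$. By (0) there is an $N$ with
$Z^s=Z^N$ for all $s\geq N$. By the Nullstellensatz these equalities
persist over $L$.
\end{proof}

For a finite matrix $y$ on $V$ and disjoint $A,B\subseteq V$ put
\[ \kappa_y(A,B):=\min\{\rho(S)\mid A\subseteq S\subseteq V\setminus B\}. \]

\begin{de}
A hereditary variety has {\em local connectivity} if for every $j$ there
is an $N(j)$ such that the following holds for its members $y$. If
$\kappa_y(A,B)\geq j$, then $\kappa_{y[A\cup B\cup D]}(A,B)\geq j$ for
some set $D$ of at most $N(j)$ further vertices.
\end{de}

\begin{lm}\label{lm:Local}
$X$ has local connectivity.
\end{lm}

\begin{proof}
Use three colours, for $A$, $B$, and the rest, and apply Lemma
\ref{lm:Witness} to the open property $\kappa(A,B)\geq j$. Putting back
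deleted vertices of $A$ and $B$ does not decrease $\kappa$.
\end{proof}

For a set $T$ of vertices and $w\notin T$, the two {\em columns of $w$
on $T$} are the vectors $(y_{uw})_{u\in T}$ and $(y_{wu})_{u\in T}$. For
finite $T$, a vector $c\in L^T$ {\em sees} $w$ if its dot product with
at least one of these columns is non-zero.

\begin{de}
A {\em chain} of width $m$ and length $n$ is a matrix whose vertex set
is partitioned into non-empty sets $T_0,\ldots,T_n$ of size at most $m$,
such that for each $r<n$ some $c_r\in L^{T_r}$ sees all vertices of
$T_{r+1}$ and sees at most $m$ vertices in total.
\end{de}

\begin{lm}\label{lm:Chain}
For each $m$ the chains of width $m$ in $X$ have bounded length.
\end{lm}

\begin{proof}
The vectors $c_r$ cannot be stored in finitely many colours, so we first
replace them by rank conditions. Fix $r<n$. Given a subspace
$H\subseteq L^{T_r}$, call a vertex outside $T_r$ {\em exceptional} if
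one of its columns on $T_r$ is not in $H$. We claim that there are
$H\subseteq c_r^\perp$ and $b\leq(m+1)^{m+1}$ such that
\begin{itemize}
\item at most $b$ vertices are exceptional, and
\item there are $b+1$ pairwise disjoint sets of non-exceptional vertices
such that the columns of each set span $H$.
\end{itemize}
Start with $H=c_r^\perp$ and $b=m$, so that the first condition holds.
If the second fails, take a maximal family of disjoint minimal spanning
sets. It uses at most $bm$ vertices, and the columns of the remaining
non-exceptional vertices span a proper subspace of $H$. Replace $H$ by
this subspace and $b$ by $b(m+1)$, and repeat. For $H=0$ empty sets will
do, so the claim follows.

Put $e:=\dim H$. A vertex $w\notin T_r$ is exceptional if and only if
\begin{itemize}
\item[$(*)$] there are $b+1$ pairwise disjoint sets $D$ of vertices
outside $T_r\cup\{w\}$ such that for each of them the columns of
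$D\cup\{w\}$ on $T_r$ span a space of dimension greater than $e$.
\end{itemize}
Indeed, for exceptional $w$ use the spanning sets. Conversely, one of
any $b+1$ disjoint sets contains no exceptional vertex.

All vertices of $T_{r+1}$ are exceptional for step $r$. Draw an arrow
from each of them to all other exceptional vertices for that step. The
out-degrees are bounded in terms of $m$, so the resulting graph has a
proper colouring with a bounded number of {\em primary} colours. Now let
the colour of $u\in T_r$ record its primary colour, whether $r=0$,
whether $r=n$, and $|T_r|$. For $r<n$ let it also record $e$, $b$, and
the set of primary colours on $T_{r+1}$. The number of colours depends
only on $m$.

Consider the property that there exist non-empty sets $S_0,\ldots,S_t$
as follows. The vertices of $S_0$ are marked as initial and record the
size $|S_0|$, and those of $S_t$ are marked as final. For $s<t$ the
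vertices of $S_s$ all record the same $e$, $b$, and set of primary
colours; and $S_{s+1}$ consists of one vertex of each of these primary
colours, each lying outside $S_s$ and satisfying $(*)$ with $S_s$ in
place of $T_r$. This property is open, and our chain has it. In any
principal submatrix with the property we find $S_0=T_0$, and then
inductively $S_s=T_s$ for all $s\leq n$. So no proper principal
submatrix has the property, and Lemma \ref{lm:Witness} bounds $n$.
\end{proof}

We shall find long chains inside very symmetric infinite matrices. Let
$G$ be the group of increasing bijections of $\QQ$, and $G_S$ the
pointwise stabiliser of $S\subseteq\QQ$.

\begin{de}
A {\em homogeneous matrix} is a matrix $y$ in $X$, on a set $V$ and over
an algebraically closed field $L$, with actions of $G$ on $V$ and on $L$
such that:
\begin{itemize}
\item $G$ acts on $L$ by $K$-automorphisms that preserve some total order
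of the set $L$;
\item $y_{gv,gw}=gy_{vw}$ for all $g,v,w$; and
\item each $v\in V$ is fixed by $G_S$ for some finite $S$.
\end{itemize}
\end{de}

There is then a least such $S$ \cite[\S4.5]{Jech}, the {\em support}
$\supp v$. The ranks of submatrices are $G$-invariant. The total order
ensures that finite orbits in $L$ are points. Hence a subgroup that
fixes a subfield pointwise also fixes its algebraic closure pointwise.

\begin{lm}\label{lm:EM}
Fix a countable set of symbols $z$, each with an arity $a$. For each $N$
let $y^N$ be a matrix in $X$ over an algebraically closed field, with a
chosen vertex $z(i_1,\ldots,i_a)$ for each symbol and all
$1\leq i_1<\cdots<i_a\leq N$. Then there is a homogeneous matrix $y$
whose vertices, not necessarily distinct, are $z(q_1,\ldots,q_a)$ for
$q_1<\cdots<q_a$ in $\QQ$, with the obvious action and the following
property. Consider any finite Boolean combination of equalities between
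such vertices and polynomial equations over $K$ in their entries. If it
holds in all $y^N$ for all arguments of a given order type, then it
holds in $y$ for all arguments of that order type.
\end{lm}

\begin{proof}
This is the Ehrenfeucht--Mostowski construction \cite{EM}. View $y^N$ as
a structure with three sorts: the ordered set $[N]$, the vertex set, and
the field, the latter with constants for $K$ and an arbitrary total
order. Add Skolem functions. Ramsey's theorem and compactness give a
model of the common theory of these structures with an increasing
indiscernible sequence, indexed by $\QQ$, in the first sort. Its Skolem
hull is an elementary substructure on which $G$ acts. Keep its field and
the vertices $z(q_1,\ldots,q_a)$.
\end{proof}

\section{Totally non-singular blocks}\label{sec:Blocks}

\begin{prop}\label{prop:Blocks}
If $X$ is scale-invariant, then its totally non-singular blocks have
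bounded size.
\end{prop}

The idea is to regard $y_{ij}$ as a function of hidden parameters
attached to $i$ and $j$. If this function has a pole, then rescaling
produces paths. If it has several branches, then choosing among them
produces all bipartite graphs. If it has neither, then it has finite
rank.

\begin{proof}
Suppose not. Apply Lemma \ref{lm:EM} with two unary symbols $u,w$ that
enumerate the rows and the columns of a totally non-singular block of
size $N$. Identify a rational number $q<0$ with the vertex $u(q)$, and
$q>0$ with $w(q)$. The submatrix of $y$ with negative rows and positive
columns has infinite rank.

For finite $T\subseteq\QQ\setminus\{0\}$ let $F_T$ be the field
generated over $K$ by the entries of $y[T]$. We write $Si$ for
$S\cup\{i\}$. Say that a finite set $S$ {\em precedes} $q$ if all its
elements with the same sign as $q$ are smaller than $q$. Under
$G_{\{0\}}$, a triple $(S,i,j)$ with $i<j$ both preceded by $S$ is
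determined by the signs of $i,j$ and the numbers of negative and
positive elements of $S$.

{\em Step 1: there is an $S_0$ such that, for all $i\neq j$ preceded by
$S_0$, the entry $y_{ij}$ is integral over the ring generated by
$F_{S_0i}$ and $F_{S_0j}$.}
The condition is preserved by enlarging $S_0$, so we may treat the three
sign patterns of $i<j$ separately. Suppose that it fails for one of
them. Then for all $i<j$ with these signs and every $S$ preceding both,
some valuation ring of $L$ contains $F_{Si}$ and $F_{Sj}$ but not both
$y_{ij}$ and $y_{ji}$. In $y[Sij]$, rescale the vertex $j$ by the
inverse of whichever of these two entries has the least valuation, and
reduce modulo the maximal ideal. The result restricts to a copy of
$y[Si]$, and in it $j$ is {\em pendant at $i$}: the entries between $j$
and $S$ are zero, and the two entries between $j$ and $i$ are not both
zero.

Let $Z_T$ be the smallest scale-invariant closed variety over $K$ whose
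equations vanish on $y[T]$. It is contained in $X$, and the matrix just
constructed satisfies the equations of $Z_{Sij}$. Consider the pairs
$(z,(\alpha:\beta))\in Z_{Si}\times\PP^1$ such that attaching $j$ to $z$
as a pendant vertex at $i$, with entries $\alpha,\beta$, gives a point
of $Z_{Sij}$. They form a closed set. Its projection to $Z_{Si}$ is
closed and scale-invariant, and the equations of this projection vanish
on $y[Si]$. So {\em every} point of $Z_{Si}$ extends to a point of
$Z_{Sij}$ in which $j$ is pendant at $i$. The same holds with $i$ and
$j$ interchanged.

Choose $q_1,q_2,\ldots$ increasing within each sign, with constant or
alternating signs according to our pattern. Attaching each $q_{s+1}$ at
$q_s$ gives arbitrarily long chains of width $2$ in $X$, with singleton
parts. This contradicts Lemma \ref{lm:Chain}.

{\em Step 2: hidden parameters.}
Consider the finite sets $S\supseteq S_0$ such that $S_0$ precedes all
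elements of $S\setminus S_0$. If $S$ precedes $q$, then $F_{Sq}$ is
algebraic over $F_SF_{S_0q}$ by Step 1. So the transcendence degree of
$F_{Sq}$ over $F_S$ does not increase with $S$. Fix $S$ for which it is
minimal for both signs of $q$, and from now on consider only vertices
preceded by $S$. Let $\Omega$ and $A_q$ be the algebraic closures in $L$
of $F_S$ and $F_{Sq}$. Adding vertices to $S$ in increasing order, and
using minimality, we see that the fields $A_q$ are algebraically
independent over $\Omega$. As $\Omega$ is algebraically closed, the ring
that they generate is their tensor product over $\Omega$.

The group $G_{S\cup\{0\}}$ fixes $\Omega$ pointwise, and the stabiliser
of $q$ in it fixes $A_q$ pointwise. So it canonically identifies all
$A_q$ with $q<0$ with one field $A_-$, and all $A_q$ with $q>0$ with one
field $A_+$. The domain $A_-\otimes_\Omega A_+$ is a directed union of
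smooth $\Omega$-algebras, hence normal, and its fraction field is
perfect. Therefore, for $i<0<j$, the minimal polynomial $f_{ij}$ of
$y_{ij}$ over the field $A_iA_j$ is separable and has coefficients in
$A_i\otimes A_j$. All $f_{ij}$ are copies of one monic polynomial $f$
over $A_-\otimes A_+$. If $f$ were linear, then
$y_{ij}=\sum_s a_s^{(i)}b_s^{(j)}$ for copies of finitely many fixed
$a_s\in A_-$ and $b_s\in A_+$, and the rank would be finite. So
$\deg f\geq2$.

{\em Step 3: the branches are independent.}
Take finite sets $I$ and $J$ of negative and of positive vertices. We
claim that $f_{ij}$ stays irreducible over the field generated by all
$A_q$ with $q\in I\cup J$ and all other entries of $y[I,J]$. Otherwise
there is a non-trivial relation
\[ \sum_{e<\deg f}b_ey_{ij}^e=0 \]
with coefficients in the ring generated by those fields and entries. Let
$z$ be the union of transcendence bases over $\Omega$ of the $A_q$ with
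$q\in(I\cup J)\setminus\{i,j\}$. It is algebraically independent over
the algebraic closure $E$ of $A_iA_j$. The $b_e$ are integer polynomials
in finitely many elements $\gamma$, each a root of a non-zero polynomial
over $A_i[z]$ or over $A_j[z]$. Let $D$ be the $E$-algebra generated by
$z$, the elements $\gamma$, the inverses of the leading coefficients of
these polynomials, and the inverse of one non-zero $b_e$. The image of
$\Spec D$ in $\Spec E[z]$ contains a non-empty open set, hence a point
with coordinates in $\Omega$. A homomorphism $D\to E$ over this point
sends each $\gamma$ into $A_i$ or $A_j$. It turns our relation into a
non-trivial one over $A_iA_j$, a contradiction.

{\em Step 4: specialisation.}
Choose finitely generated $\Omega$-subalgebras $B_\pm\subseteq A_\pm$,
with copies $B_q\subseteq A_q$, such that $f$ is defined over
$B_-\otimes B_+$ and every entry $y_{qq'}$ is integral over
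$B_q\otimes B_{q'}$. Choose homomorphisms $B_\pm\to\Omega$ under which
the discriminant of $f$ stays non-zero, and let $\alpha\neq\beta$ be
roots of the specialised polynomial. Put
$B:=\bigotimes_{q\in I\cup J}B_q$. By Step 3,
\[ B[y_{ij}\mid i\in I,j\in J]\cong
   B[T_{ij}\mid i\in I,j\in J]/(f_{ij}(T_{ij})). \]
So our homomorphism $B\to\Omega$ extends by sending each $y_{ij}$ to
$\alpha$ or to $\beta$, as we please. By integrality it extends further
to all entries of $y[I\cup J]$. Thus every pattern of $\alpha$'s and
$\beta$'s on $I\times J$ occurs in a matrix in $X$ over $\Omega$.

Let the $\beta$'s form a long path that avoids two vertices $i_0\in I$
and $j_0\in J$. Use colours to mark $I$, $J$, $i_0$, $j_0$, and the two
ends of the path. It is an open property that $i_0,j_0$ are present and
that the ends are joined by a path of pairs $(i,j)\in I\times J$ with
$y_{ij}\neq y_{i_0j_0}$. Every principal submatrix with this property
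contains the whole path, which contradicts Lemma \ref{lm:Witness}.
\end{proof}

\section{Cuts in homogeneous matrices}\label{sec:Cuts}

In this section $X$ need not be scale-invariant. We assume instead that
all its totally non-singular blocks have size at most $k/2$, for an
integer $k\geq1$. By the Nullstellensatz this also holds over extension
fields. Our goal is the following.

\begin{prop}\label{prop:Width}
The matrices in $X$ have bounded rank-width.
\end{prop}

Let $y$ be a homogeneous matrix, $v$ a vertex, and $q\in\supp v$. Let
$I\subseteq\QQ$ be an open interval that meets $\supp v$ only in $q$.
For $i\in I$ write $v(i):=gv$, where $g\in G$ sends $q$ to $i$ and fixes
the rest of the support. We call $(v(i))_{i\in I}$ a {\em line}, and
regard columns on it as functions of $i$. These functions behave like
splines, with knots at the support.

\begin{lm}\label{lm:Line}
There is a space $U\subseteq L^I$ of dimension at most $k$, canonically
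attached to the line, with the following properties.
\begin{enumerate}
\item Two elements of $U$ that agree in $k$ points are equal.
\item On any open subinterval of $I$ that misses $\supp w$, both columns
of the vertex $w$ agree with elements of $U$.
\end{enumerate}
Shrinking $I$ replaces $U$ by its restriction.
\end{lm}

\begin{proof}
For a closed interval $J\subseteq I$ with distinct rational endpoints,
let $U_J\subseteq L^J$ be spanned by the columns of the vertices whose
support misses $J$. Suppose that $r$ such columns are linearly
independent. Then their minor on some $r$ points of $J$ is non-zero.
These points can be moved to any other $r$ points of $J$ while fixing
the supports of the columns and $\supp v\setminus\{q\}$. So all these
minors are non-zero. The same applies to each subset of the $r$ columns.
Hence those of either kind give a totally non-singular block, and
$r\leq k$. It follows that $\dim U_J\leq k$ and that a non-zero element
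of $U_J$ has fewer than $k$ zeroes.

For $J'\subseteq J$ the restriction $U_J\to U_{J'}$ is therefore
injective. It is bijective, because $J$ can be moved to $J'$ and so the
dimensions agree. Let $U$ be the space of functions whose restriction to
each $J$ lies in $U_J$.
\end{proof}

Now let $v\neq w$ both have $q$ in their support, and let $I$ meet both
supports only in $q$. The two lines are disjoint, as one sees by
comparing supports. We call $v$ and $w$ {\em adjacent at $q$} if
$\rho(v(I),w(I))$ is infinite. This does not depend on $I$, since a
finite set can be moved into any subinterval. It defines an undirected
graph $\Gamma_q$ on the vertices with $q$ in their support.

\begin{lm}\label{lm:Adjacent}
In this situation let $U$ be the space attached to the line through $v$.
\begin{enumerate}
\item If $v,w$ are not adjacent, then the columns of all $w(j)$,
$j\in I$, lie in $U$.
\item If $v,w$ are adjacent, then for each $P\subseteq I$ of size $2k$
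there are $P'\subseteq I$ of size $2k$ and a vector on $v(P')$ that
annihilates $U$ and sees all of $w(P)$. The same $P'$ works for all
translates of the two lines by elements of $G$ that fix $I$ pointwise.
\item If $v,w$ are adjacent, then $\rho(v(P),w(P))\geq n$ for all
$P\subseteq I$ of size $n(2k+1)$.
\end{enumerate}
\end{lm}

\begin{proof}
A column of $w(j)$ agrees with some $f^-\in U$ to the left of $j$ and
with some $f^+\in U$ to the right of $j$.

(1) The columns of all $w(j')$ span a finite-dimensional subspace of
$L^I$. By homogeneity it is already spanned by those with $j'$ in any
given open subinterval. Choose that subinterval to the right of $j$ and
away from it. Then each column of $w(j)$ agrees with an element of $U$
on a neighbourhood of $j$. This element equals both $f^-$ and $f^+$.

(2) Some column of $w(j)$ is not in $U$, as the rank is infinite. Either
$f^-\neq f^+$, or $f^-=f^+$ and the column differs from this function
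exactly at $j$. By homogeneity we may use the same kind of column, and
the same case, for all $j$ and for all translates. In the first case let
$P'$ consist of $k$ points to the left of $P$ and $k$ points to the
right of $P$. In the second case let $P':=P$. By Lemma
\ref{lm:Line}(1), for no $j\in P$ does the column agree on $P'$ with an
element of $U$. So a general vector in the annihilator of $U|_{P'}$ sees
all of $w(P)$.

(3) Cut $P$ into $n$ consecutive segments of size $2k+1$, and take the
above column for the midpoint of each segment. On its own segment it
agrees with no element of $U$, while on each other segment it agrees
with one. So these $n$ columns are linearly independent.
\end{proof}

\begin{lm}\label{lm:Diameter}
The components of $\Gamma_q$ have bounded diameter.
\end{lm}

\begin{proof}
Let $v_0,\ldots,v_n$ be an induced path, and let $I$ meet their supports
only in $q$. Choose any $P_n\subseteq I$ of size $2k$. Working
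backwards, Lemma \ref{lm:Adjacent}(2) gives sets $P_r$ and vectors $c_r$
on $T_r:=v_r(P_r)$ that see all of $T_{r+1}$. By Lemma
\ref{lm:Adjacent}(1), $c_r$ sees nothing in $T_s$ for $|s-r|\geq2$. So
the $T_r$ form a chain of width $4k$, and Lemma \ref{lm:Chain} bounds
$n$.
\end{proof}

\begin{lm}\label{lm:Zigzag}
No homogeneous matrix contains, for $q<t$, a path $v_0,\ldots,v_R$ in
$\Gamma_q$ with $R\geq1$ and a vertex $w$ adjacent to $v_R$ at $t$, such
that
\[ \supp v_0=\{q\},\qquad \supp v_s=\{q,t\}\ \ (1\leq s\leq R),\qquad
   \supp w=\{t\}. \]
\end{lm}

\begin{proof}
For $i<j$ and each of these vertices $v$, write $v(i,j)$ for its image
under an element of $G$ that sends $(q,t)$ to $(i,j)$. Choose pairwise
disjoint open intervals $I_1,\ldots,I_{n+1},J_1,\ldots,J_n$, with all
$I_a$ to the left of all $J_b$. For $a=1,\ldots,n$ in turn, list the
following {\em stages}:
\[ v_0,v_1,\ldots,v_R\text{ over }I_a\times J_a;\qquad
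   w\text{ over }J_a;\qquad
   v_R,\ldots,v_1\text{ over }I_{a+1}\times J_a. \]
Since $v_0(i,j)$ does not depend on $j$ and $w(i,j)$ does not depend on
$i$, any two consecutive stages can be viewed over a common product
$I\times J$. To a stage $v$ over $I\times J$ we shall assign a set
$v(P\times Q)$, with $P\subseteq I$ and $Q\subseteq J$ of size $2k$.
Comparing supports shows that these sets are pairwise disjoint.

Choose the last set arbitrarily and work backwards. Suppose that the
stage $v$ is followed by $v'$, with set $v'(P\times Q)$, and that $v,v'$
are adjacent in the first coordinate; the other case is symmetric. For
each $j\in Q$ apply Lemma \ref{lm:Adjacent}(2) to the lines $v(\cdot,j)$
and $v'(\cdot,j)$ over $I$. This gives one set $P'$ and, for each $j$, a
vector on $v(P'\times\{j\})$ that sees all of $v'(P\times\{j\})$. A
general linear combination of these is a vector on $v(P'\times Q)$ that
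sees all of $v'(P\times Q)$. By Lemma \ref{lm:Line}(2) it sees no vertex
whose support misses $I$.

Each of our intervals meets the supports in at most $2R+1$ stages. So we
have built arbitrarily long chains of width $4k^2(2R+1)$, contrary to
Lemma \ref{lm:Chain}.
\end{proof}

\begin{lm}\label{lm:Triangular}
Let $M$ be a matrix of infinite rank with no $(k+1)\times(k+1)$-submatrix
all of whose minors are non-zero. Then there are distinct rows
$v_1,v_2,\ldots$ and distinct columns $w_1,w_2,\ldots$ such that
$(M_{v_sw_t})_{s,t\in T}$ has rank at least $|T|-k$ for every finite
$T$.
\end{lm}

\begin{proof}
Keep only an infinite set of linearly independent rows, and fix a
non-principal ultrafilter on it. Call a linear combination of columns
{\em negligible} if it vanishes on almost all rows. Suppose that $k+1$
columns were independent modulo negligible combinations. Then we could
choose $k+1$ rows one at a time, keeping all minors in these columns
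non-zero: each new minor is a non-trivial combination of the columns,
evaluated at the new row. This is excluded. So $M=M'+D$, where
$\rk M'\leq k$ and all columns of $D$ are negligible.

At most $k$ rows of $D$ are zero. Inductively choose a non-zero row
$v_t$ of $D$ that vanishes in the columns $w_1,\ldots,w_{t-1}$, and a
column $w_t$ in which it does not vanish. Each matrix
$(D_{v_sw_t})_{s,t\in T}$ is then triangular and invertible.
\end{proof}

\begin{lm}\label{lm:Component}
Let $a$ be a vertex with support $\{q\}$ in a homogeneous matrix, and
let $\cS$ be its component in $\Gamma_q$. Then $\rho(\cS)$ is finite.
\end{lm}

\begin{proof}
Let $W$ be the set of vertices without $q$ in their support. We first
show that $\rho(\cS)=\rho(\cS,W)$. Take $w\notin\cS\cup W$ and a finite
$\cS'\subseteq\cS$. By Lemma \ref{lm:Adjacent}(1), on a short line
through $w$ at $q$ the columns of all vertices of $\cS'$ lie in the
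space $U$ of that line. On $U$, evaluation at $q$ is a linear
combination of the evaluations at any $k$ other points $j$. So the
columns of $w$ on $\cS'$ are linear combinations of the corresponding
columns of the vertices $w(j)\in W$, as required.

Now suppose that $y[\cS,W]$ has infinite rank; the case of $y[W,\cS]$ is
the same. Take $v_t\in\cS$ and $w_t\in W$ as in Lemma
\ref{lm:Triangular}. By Lemma \ref{lm:Diameter} we may pass to a
subsequence in which all $v_t$ have the same distance $R\geq1$ from $a$.
Choose paths $a=v_t^0,v_t^1,\ldots,v_t^R=v_t$ in $\Gamma_q$.

For each $N$ choose $q_1<\cdots<q_N$ in an open interval around $q$ that
contains no other point of the supports of the $v_t^s$ and $w_t$ with
$t\leq N$. Apply Lemma \ref{lm:EM} to the vertices
\[ z_s(i,t):=v_t^s(q_i)\quad(1\leq i<t\leq N),\qquad w(t):=w_t. \]
The new homogeneous matrix inherits the following facts.
\begin{itemize}
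\item The vertex $z_0(i,t)$ does not depend on $t$.
\item For fixed $t$ the vertices $z_s(i,t)$ are pairwise distinct. The
rank between the $z_{s-1}(i,t)$ and the $z_s(i,t)$, over any $n(2k+1)$
values of $i$, is at least $n$ by Lemma \ref{lm:Adjacent}(3).
\item For fixed $i$ the vertices $z_R(i,t)$ and $w(t)$ are pairwise
distinct. The rank between them, over any $n$ values of $t$, is at least
$n-k$.
\end{itemize}
Fix rational numbers $i<t$. These facts say that
$z_0(i,t),\ldots,z_R(i,t)$ is a path in $\Gamma_i$ whose supports are
$\{i\}$ or $\{i,t\}$, starting with $\{i\}$ and ending with $\{i,t\}$.
Moreover, $w(t)$ has support $\{t\}$ and is adjacent to $z_R(i,t)$ at
$t$. Starting the path at its last vertex with support $\{i\}$, we
contradict Lemma \ref{lm:Zigzag}.
\end{proof}

The function $A\mapsto\rho(A)$ is invariant under complementation and
submodular \cite{OS,KR}. The next lemma is due to Oum and Seymour
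\cite[Section 5]{OS}. We include their argument, since here a single
vertex can have $\rho=2$.

\begin{lm}\label{lm:WellLinked}
Let $N\geq1$. A finite matrix of rank-width greater than $2N+1$ has a
set $W$ of $N$ vertices such that
$\rho(S)\geq\min(|W\cap S|,|W\setminus S|)$ for all $S\subseteq V$.
\end{lm}

\begin{proof}
Suppose that there is no such $W$. It suffices to split each set $B$
with $|B|\geq2$ and $\rho(B)\leq2N+1$ into two non-empty parts with
$\rho\leq2N+1$. If $\rho(B)<2N$, split off one vertex. Otherwise choose
$N$ vertices in $A:=V\setminus B$ one at a time, each increasing
$\rho(\cdot,B)$. They form a set $W$ with $\rho(W',B)\geq|W'|$ for all
$W'\subseteq W$. Take $S$ violating the inequality in the lemma. Then
\[ \rho(S)<|W\setminus S|\leq\rho(A\setminus S)=\rho(B\cup S), \]
so $\rho(B\cap S)<\rho(B)$ by submodularity. In the same way
$\rho(B\setminus S)<\rho(B)$. Neither part is all of $B$, so this is the
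required split.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Width}]
Suppose that the rank-width is unbounded. For each $N$ choose a matrix
in $X$ with a set $\{a(1),\ldots,a(N)\}$ as in Lemma
\ref{lm:WellLinked}. For $i_1<\cdots<i_{2j}$ the sets
\[ A=\{a(i_1),\ldots,a(i_j)\},\qquad
   B=\{a(i_{j+1}),\ldots,a(i_{2j})\} \]
satisfy $\kappa(A,B)\geq j$. By Lemma \ref{lm:Local} this is witnessed
by at most $N(j)$ further vertices. List them by $N(j)$ symbols of arity
$2j$, padding with $a(i_1)$ if necessary. Lemma \ref{lm:EM} now gives a
homogeneous matrix with vertices $a(i)$ of support $\{i\}$, in which
every set that contains such an $A$ and misses the corresponding $B$ has
$\rho\geq j$.

Let $\cS_i$ be the component of $a(i)$ in $\Gamma_i$. By Lemma
\ref{lm:Component} there are $v_1,\ldots,v_m\in\cS_0$ whose rows span
the row space of $y[\cS_0,V\setminus\cS_0]$ and whose columns span the
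column space of $y[V\setminus\cS_0,\cS_0]$. Let $I$ be a bounded open
interval that meets their supports only in $0$. For each $i\in I$ the
vertices $v_1(i),\ldots,v_m(i)$ have the same spanning property for
$\cS_i$. Put
\[ S:=\bigcup_{i\in I}\cS_i. \]

Let $w\notin S$. At each of the finitely many points $i\in I\cap\supp w$
the vertex $w$ is neither equal nor adjacent to $v_s(i)$. So the columns
of $w$ on the line $v_s(I)$ agree with elements of the space $U$ of that
line near these points, by Lemma \ref{lm:Adjacent}(1), and on the
remaining intervals, by Lemma \ref{lm:Line}(2). By Lemma
\ref{lm:Line}(1) they lie in $U$. Hence
$\rho(v_s(I),V\setminus S)\leq2k$ for each $s$, and the spanning
property gives $\rho(S)\leq2km$.

But $S$ contains $a(i)$ for all $i\in I$, and for no $i\notin I$, since
the support of each element of $S$ meets $I$. So $\rho(S)\geq j$ for all
$j$, a contradiction.
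\end{proof}

\section{Nested factor models}\label{sec:Nested}

We now drop all assumptions on the hereditary variety $X$ and work over
$K$.

\begin{lm}\label{lm:Paths}
If for each $r$ the $r$-paths in $X$ have bounded length, then $X$ has
local connectivity.
\end{lm}

\begin{proof}
Let $\kappa_y(A,B)\geq j$. We bound the size of a witness by induction
on $j-r$, where $r:=\rho(A,B)$. If $r\geq j$ the empty set will do.
Suppose $r<j$. For $x,x'\notin A\cup B$ put
\[ p_{xx'}:=y[x,B]\,y[A,B]^-\,y[A,x'], \]
where $y[A,B]^-$ is a generalised inverse of the same rank as $y[A,B]$.
Define $p'$ in the same way from the transpose of $y$. Both have rank at
most $r$. Call $x$ a {\em source} if $\rho(A,B\cup\{x\})>r$, and a
{\em sink} if $\rho(A\cup\{x\},B)>r$. For $x\neq x'$ draw an arrow
$x\to x'$ if $(y_{xx'},y_{x'x})\neq(p_{xx'},p'_{xx'})$. By the Schur
complement formula, disjoint sets $A'\supseteq A$ and $B'\supseteq B$
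satisfy $\rho(A',B')=r$ if and only if $A'\setminus A$ contains no sink,
$B'\setminus B$ contains no source, and no arrow leads from the former
set to the latter.

Some sink can be reached from a source. Otherwise we could add all
reachable vertices to $A$ and the rest to $B$, and find
$\kappa_y(A,B)=r$. A shortest path from a source to a sink is an
$r$-path, so it has bounded length. Each way of distributing its
vertices over $A$ and $B$ gives a pair $(A',B')$ with $\rho(A',B')>r$
and $\kappa_y(A',B')\geq j$. By induction each of these pairs has a
witness of bounded size. These witnesses and the path together form a
witness for $(A,B)$.
\end{proof}

We need the following theorem of Geelen, Gerards, and Whittle, which
holds for every integer-valued symmetric submodular function. We state
it for $\rho$, with their tree rooted in the middle of an edge.

\begin{thm}[{\cite[Theorem 2.1]{GGW}}]\label{thm:GGW}
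A finite matrix $y$ of rank-width at most $k$ has a tree with all
$\rho(V_u)\leq k$ that is {\em linked}: if $u'$ lies above $u$ and is
not the root, then $\kappa_y(V_u,V\setminus V_{u'})$ is the minimum of
$\rho(V_x)$ over the nodes $x$ on the path from $u$ to $u'$.
\end{thm}

\begin{prop}\label{prop:Contained}
If $X$ has bounded rank-width and local connectivity, then it is
contained in a nested factor model.
\end{prop}

\begin{proof}
Let $k$ bound the rank-width, and take a linked tree for $y\in X$. On
$\bigoplus_{v\in V}K^2$ define a symmetric bilinear form by pairing
$e_1$ at $v$ with $e_2$ at $w\neq v$ to $y_{vw}$, and all other pairs of
basis vectors to zero. For an internal node $u$ let $E_u$ be the
quotient of $\bigoplus_{v\in V_u}K^2$ by the vectors orthogonal to
$\bigoplus_{v\notin V_u}K^2$. Its dimension is $\rho(V_u)$, which we
call the {\em width} of $u$. The inclusions induce maps $M_{u,u'}$, and
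the form induces forms $B_u$. These produce $y$ as in Definition
\ref{de:Nested}, and for internal $u$ we have
$\rk M_{u,u'}=\rho(V_u,V\setminus V_{u'})$. It remains to choose levels
and bases.

Call a pair of internal nodes $(u,u')$, with $u'$ above $u$, a
{\em break} if both have the same width, no node between them has a
smaller width, and $M_{u,u'}$ is not invertible. Let $b(u)$ be the
largest $b$ for which there are breaks $(u_0,u_1),\ldots,(u_{b-1},u_b)$
with $u_b=u$. We claim that $b(u)\leq N(j)$, where $j$ is the width of
$u$. We may assume $b\geq1$, so that $j\geq1$ and $u$ is not the root.
By linkedness $\kappa_y(V_{u_0},V\setminus V_u)=j$. Take a witness $D$
of size at most $N(j)$. If $D$ missed some
$V_{u_{s+1}}\setminus V_{u_s}$, then cutting there would give
\[ j\leq\rho(V_{u_s},V\setminus V_{u_{s+1}})=\rk M_{u_s,u_{s+1}}<j. \]
So $D$ meets each of these $b$ disjoint sets, which proves the claim.

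Give $u$ the level $(j,b(u))$, order the levels lexicographically, and
assign the dimension $j$ to the level $(j,b)$. The set of levels with
$j\leq k$ and $b\leq N(j)$ is finite and independent of $y$. If $u$ is
tied to $u'$, then $M_{u,u'}$ is invertible, since a break would give
$b(u')>b(u)$. Choose bases from the root downwards. If $u$ is tied to a
node strictly above it, pull back the basis of the nearest such node;
otherwise choose any basis. The resulting parameters are admissible.
\end{proof}

Now consider trees with levels in $[h]$ in which each node also has a
label from a quasi-ordered set $Q$. Define $T\leq T'$ recursively. If
$T$ is a single leaf, then $T'$ must be a single leaf with at least as
large a label. Otherwise $T'$ must have a node $u'$, tied to its root,
such that $u'$ has the level of the root of $T$ and at least as large a
label, and the left and right subtrees of $T$ are $\leq$ those of $u'$.

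Unfolding this gives an {\em embedding} $\phi$ of the nodes of $T$ into
those of $T'$. If $u$ is a child of $p$, then the corresponding child of
$\phi(p)$ is either the leaf $\phi(u)$ or a node to which $\phi(u)$ is
tied. Hence $\phi$ sends tied pairs to tied pairs, embeddings compose,
and $\leq$ is a quasi-order. The next lemma is a form of the
Kruskal--Friedman gap theorem \cite{Simpson,Kriz}.

\begin{lm}\label{lm:Gap}
If $Q$ is well-quasi-ordered, then so are these trees.
\end{lm}

\begin{proof}
We use induction on $h$, for all $Q$ at once. For $h=0$ all trees are
single leaves. Let $h\geq1$. To {\em prune} a tree, replace each topmost
node of level $1$ by a leaf whose label is the subtree at that node. The
result has only $h-1$ levels, and an inequality between pruned trees
implies the one between the original trees. So it suffices to prove that
the trees with a root of level $1$ are well-quasi-ordered.

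If not, choose a bad sequence $T_1,T_2,\ldots$ of such trees, with each
$T_n$ as small as possible given its predecessors. Let $\cB$ be the set
of their proper subtrees at nodes of level $1$. Each of these is $\leq$
the tree that it comes from. If $\cB$ had a bad sequence, we could start
it at a term coming from $T_n$ with $n$ minimal. Putting
$T_1,\ldots,T_{n-1}$ in front would give a bad sequence that contradicts
the choice of $T_n$. So $\cB$ is well-quasi-ordered. Now $T_n$ is
described by its root label and its two pruned subtrees, which have
labels in $Q\sqcup\cB$. By induction these triples are
well-quasi-ordered, so the sequence is not bad after all.
\end{proof}

The passage from a well-quasi-order to Noetherianity is the leading
monomial argument of Cohen \cite{Cohen}; see also \cite{HS,GL}.

\begin{prop}\label{prop:Noetherian}
If $X$ is contained in a nested factor model, then $X^{[c]}$ is
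Noetherian for every $c$.
\end{prop}

\begin{proof}
For a tree $T$ with levels, let $R_T$ be the polynomial ring with $c$
variables at each leaf and, at each internal node $u$, variables for the
entries of $B_u$ and of the two maps into $E_u$. Order the nodes in
preorder and the variables at each node in a fixed manner, and order the
monomials lexicographically. An embedding $\phi:T\to T'$ induces an
injection $R_T\to R_{T'}$ that preserves the monomial order.

Dually, parameters for $T'$ restrict to parameters for $T$. Suppose that
the former are admissible. Then the stretches of $T'$ that $\phi$ skips
contribute identity maps, so that $M_{u,u'}=M_{\phi(u),\phi(u')}$. Hence
the restricted parameters are admissible, and the point that they
produce is the restriction of the original point to the leaves in the
image of $\phi$.

Suppose that $Z^1\supsetneq Z^2\supsetneq\cdots$ are hereditary
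subvarieties of $X^{[c]}$. Let $I^s_T\subseteq R_T$ be the vanishing
ideal of the admissible parameters that produce a point of $Z^s$. We
have just seen that $\phi(I^s_T)\subseteq I^s_{T'}$. A point of
$Z^s\setminus Z^{s+1}$ is produced on some tree $T_s$, and pulling back
an equation of $Z^{s+1}$ shows that
$I^s_{T_s}\subsetneq I^{s+1}_{T_s}$. Choose a monomial $m_s$ in the
initial ideal of the second ideal but not in that of the first.

Label each node of $T_s$ by the exponents of its variables in $m_s$,
padded with zeroes to a fixed length. By Dickson's lemma and Lemma
\ref{lm:Gap} there are $s<t$ and an embedding $\phi:T_s\to T_t$ such
that $\phi(m_s)$ divides $m_t$. Then $m_t$ lies in the initial ideal of
$I^{s+1}_{T_t}\subseteq I^t_{T_t}$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:Proofs}

\subsection*{The classification}

\begin{proof}[Proof of Theorem \ref{thm:General}]
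Lemma \ref{lm:Paths} and Proposition \ref{prop:Contained} give
$(3)\Rightarrow(4)$. Proposition \ref{prop:Noetherian} gives
$(4)\Rightarrow(2)$, and $(2)\Rightarrow(1)\Rightarrow(0)$ is clear.

Now assume (0) and the bound on totally non-singular blocks. Then $X$
has local connectivity by Lemma \ref{lm:Local} and bounded rank-width by
Proposition \ref{prop:Width}. So (4) holds by Proposition
\ref{prop:Contained}, and hence (2) holds. It remains to bound the
$r$-paths.

Take $c=4r+2$. Use $4r$ of the coordinates at each vertex to store
factorisations of two matrices $p,p'$ of rank at most $r$, and call the
other two $x$ and $x'$. Let $Z^s\subseteq X^{[c]}$ consist of the points
with no sequence of at most $s$ distinct vertices that starts where
$x\neq0$, ends where $x'\neq0$, and has
$(y_{vw},y_{wv})\neq(p_{vw},p'_{vw})$ for all consecutive $v,w$. These
sets form a descending chain of hereditary subvarieties. Take an
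$r$-path of length $n$, with $x$ non-zero only at its first vertex and
$x'$ only at its last. It gives a point of $Z^{n-1}\setminus Z^n$. By
(2), $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By the first part of Theorem \ref{thm:General}, each of the four
conditions implies (0). Proposition \ref{prop:Blocks} then bounds the
totally non-singular blocks, and the second part gives all four
conditions.
\end{proof}

\subsection*{Finiteness and factor models}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
In each case (2) holds. The points of $X^{[c]}$ all of whose
restrictions to at most $s$ vertices lie in $Z$ form a descending chain
of hereditary varieties with intersection $Z$. It stabilises, so the
assertion holds for the points of $X^{[c]}$.

It remains to bound the size $n$ of a matrix $y\notin X$ all of whose
proper principal submatrices lie in $X$. Let $X'\subseteq X^{[2]}$ be
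the hereditary subvariety of the points that give a matrix in $X$ when
the extra coordinates are used as the row and the column of a new
vertex. If $n\geq2$, then deleting one vertex of $y$ and keeping its row
and column as coordinates gives a point of $X^{[2]}\setminus X'$ all of
whose proper restrictions lie in $X'$. The first paragraph, applied to
$X'$, bounds $n-1$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:Multilevel}]
Each $y\in X_n$ lies in the closure of the model for one sequence of
partitions. Let $\cP_{h+1}$ be the partition into singletons. If $A$ is
a union of parts of $\cP_{l+1}$ inside one part of $\cP_l$, then
$\rho(A)\leq2hk$, because only one block from each of the first $l$
summands contributes. This closed condition holds for $y$, so $y$ has
rank-width at most $2hk$.

Suppose that $y$ is an $r$-path. For $A\subseteq[n]$ let $D$ be the set
of $s<n$ with $s\in A$ and $s+1\notin A$. On the rows $D$ and columns
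$D+1$, the matrices $y-p$ and $y^{\mathsf T}-p'$ are triangular, and at
each diagonal position one of them is non-zero. So
$|D|\leq\rho(A)+2r$. Fix a part of $\cP_l$, and let $A$ be a uniformly
random union of the parts of $\cP_{l+1}$ in it. If $s,s+1$ lie in two
different such parts, then $s\in D$ with probability $1/4$. So there are
at most $m:=8(hk+r)$ such $s$. Hence an interval inside a part of
$\cP_l$ splits into at most $m+1$ intervals inside parts of $\cP_{l+1}$,
and $n\leq(m+1)^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Converse}]
The ``if'' part is the case $h=1$ of Example \ref{ex:Multilevel}; it is
essentially due to Draisma \cite{Draisma}. Conversely, by Proposition
\ref{prop:Blocks} there is an $m$ such that the product of all minors of
a fixed off-diagonal $m\times m$-submatrix vanishes on $X_{2m}$. By
irreducibility one of these minors vanishes on $X_{2m}$. By symmetry and
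heredity, all off-diagonal $m\times m$-minors vanish on $X$.

As in \cite{Draisma}, take $y\in X_n$ and a largest invertible submatrix
$y[A,B]$ with $A,B$ disjoint, say of size $l<m$. For distinct
$v\notin B$ and $w\notin A$ we have
$y_{vw}=y[v,B]\,y[A,B]^{-1}y[A,w]$. The other entries lie in $l$ rows
and $l$ columns. So $y$ is the off-diagonal part of a matrix of rank at
most $3l$, and $k=3m$ works.
\end{proof}

\section{Remarks}\label{sec:Remarks}

\begin{enumerate}
\item Let $X_\infty$ be a closed set of $\NN\times\NN$-matrices that is
stable under permutations, rescaling, and changing the diagonal. Its
off-diagonal truncations form a scale-invariant hereditary variety $X$:
they are exactly the matrices whose extension by zeroes lies in
$X_\infty$. Condition (1) implies that $X_\infty$ is
$\Sym(\NN)$-Noetherian, since a closed subset is determined by the
closures of its truncations. Conversely, $\Sym(\NN)$-Noetherianity
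implies (0), and hence (1). Indeed, pick $c_0\in K\setminus C$. To a
hereditary subvariety $Z$ of $(X_n\times C^n)_n$ associate the closed
set of matrices in $X_\infty$ with diagonal in $C\cup\{c_0\}$ whose
finite principal submatrices with diagonal in $C$ all lie in $Z$.
Padding by zeroes, with $c_0$ on the diagonal, shows that this preserves
strict inclusions.

\item Theorem \ref{thm:Main} is false for general hereditary varieties.
In characteristic zero consider the matrices
$y_{ij}=(x_i-x_j)+(x_i-x_j)^{-2}$ with distinct $x_i$. They form a
hereditary variety, defined by $a_{ij}+a_{jl}+a_{li}=0$ and
$s_{ij}a_{ij}^2=1$, where $a$ and $s$ are the skew and symmetric parts
of $y$. It satisfies (2), since chains of subvarieties lift to the
Noetherian variety $(\AA^{(c+1)\times n})_n$. But for general $x$ all
off-diagonal submatrices have full rank, so the rank-width is unbounded.
We do not know whether (1) implies (2) for every hereditary variety.

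\item Nested factor models are not closed, and they cannot be replaced
by their closures in (4). The symmetric matrices with $y_{st}=f_sg_t$
for $s<t$ lie in the model of type $(1)$. They include
$y_{st}=\varepsilon^{t-s-1}$, which tends to a $0$-path as
$\varepsilon\to0$.

\item Our results are set-theoretic, and the proofs give no effective
bounds. We also do not treat tensors of higher order, for which one
would need substitutes for Lemma \ref{lm:WellLinked} and Theorem
\ref{thm:GGW}.
\end{enumerate}

\end{document}
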